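\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{\C P^2}
\newcommand{\CPb}{\overline{\C P}{}^2}
\newcommand{\CT}{\mathcal T}
\newcommand{\cs}{\mathbin{\#}}
\numberwithin{equation}{section}

\title{Diffeomorphism types of twisted toric four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify up to diffeomorphism the four-dimensional twisted toric manifolds whose base has a corner. They are exactly the connected sums of copies of $S^1\times S^3$, $S^2\times S^2$, $\CP$ and $\CPb$ with positive Euler characteristic. This follows from a decomposition theorem for all torus fibrations with toric boundary and a corner. The base surface and the monodromy are arbitrary, and multiple fibers and Lefschetz fibers of both signs are allowed. In particular, the theorems of Orlik--Raymond and Pao on $T^2$-actions with a fixed point hold for local actions. We also determine which twisted toric four-manifolds carry a symplectic form.
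\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
By a theorem of Orlik and Raymond \cite{OR1}, a closed simply connected four-manifold with an effective $T^2$-action is a connected sum of copies of $S^2\times S^2$, $\CP$ and $\CPb$. They and Pao \cite{OR2,P1} extended this to all oriented $T^2$-manifolds with a fixed point. The only further summands are $S^1\times S^3$ and spun lens spaces.

Yoshida \cite{Y1,Y2} introduced twisted toric manifolds, on which the torus acts only locally. In dimension four, such a manifold lies over a surface $B$ with corners, and its local actions are glued by a representation of $\pi_1(B)$ in $SL_2(\Z)$. He classified these structures by their characteristic data and gave methods for computing fundamental groups, cohomology groups and signatures. This leaves the problem of identifying the manifolds themselves. The genus and the monodromy are unrestricted, and the obvious cross-sections are lens spaces of arbitrarily large order. One might therefore expect many new manifolds with free fundamental group.

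We solve this problem whenever $B$ has a corner, or equivalently whenever the Euler characteristic is non-zero. The manifolds which occur are exactly those of the forms
\[
r(S^1\times S^3)\cs m(S^2\times S^2),\qquad r(S^1\times S^3)\cs p\,\CP\cs q\,\CPb
\]
with positive Euler characteristic (Theorem \ref{classification}). The summands can be read off from the characteristic data. In particular, two such twisted toric manifolds are diffeomorphic as soon as they are homotopy equivalent.

The main result, Theorem \ref{main}, is more general. It decomposes the total space of any torus fibration with toric boundary and a corner. The base may be non-orientable, and there may be multiple fibers and Lefschetz fibers of either sign. Besides \cite{OR1,OR2,P1}, the closest earlier results are the following. Leung and Symington \cite{LS} classified almost toric manifolds, where the symplectic form severely restricts the base. Behrens, Cavalcanti and Klaasse \cite{BCK} classified boundary Lefschetz fibrations over the disc. Cavalcanti, Klaasse and Witte \cite{CKW} constructed fibrations on connected sums by gluing at corners.

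For a base without corners we obtain only a decomposition along copies of $S^1\times S^2$, and not a list of diffeomorphism types. This is still enough to decide which twisted toric four-manifolds are symplectic (Corollary \ref{symplectic}).

The proof cuts the base along arcs, as in \cite{OR1,OR2}. The difficulty is to find an essential arc over which there lies $S^3$ or $S^1\times S^2$ rather than another lens space. We find it by mapping the universal cover of the base to the tree dual to the Farey tessellation, with a boundary condition given by the stabilizers. Pulling back the midpoints of a tree is the method of Stallings and Dunwoody \cite{St,Du}. The tree structure of $PSL_2(\Z)$ also underlies the classification of genus one Lefschetz fibrations \cite{Mo,KMMW}. In the few cases where no suitable arc is found, we change the fibration by a version of Pao's replacement trick \cite{P1,P2}.

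Section 2 recalls what we need about torus actions. Section 3 defines the fibrations and describes four operations on them. Section 4 produces the arcs, and Section 5 proves the classification. Section 6 treats spin structures, signatures, bases without corners and symplectic forms.

All manifolds and maps between them are smooth. Four-manifolds are closed, connected and oriented unless they are obtained by cutting. Surfaces need not be orientable.

\section{Torus actions on four-manifolds}
\subsection{Local actions}
A \emph{local $T^2$-action} on a four-manifold is an open cover with an effective $T^2$-action on each component of each member. We require that the overlaps be invariant, and that on each component of an overlap the two actions differ by an automorphism of $T^2$.

By the slice theorem and orientability, the orbit space is a surface $B$ with corners \cite{OR1}. The integral lattices of the tori form a local system $\Lambda$ on $B$ with fiber $\Z^2$. Its monodromy has determinant $1$ along two-sided curves and $-1$ along one-sided curves. We call the components of the complement of the corners in $\partial B$ the \emph{facets}. A facet may be a circle. The orbits are as follows.
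\begin{enumerate}
\item Over an interior point lies a torus. Its stabilizer is trivial, except at isolated \emph{exceptional} points, where it is finite cyclic.
\item Over a point of a facet lies a circle. Its stabilizer is the circle generated by a primitive vector $\pm u\in\Lambda$, the \emph{label} of the facet.
\item Over a corner lies a fixed point. The two labels at a corner form a basis of $\Lambda$.
\end{enumerate}
If $\Lambda$ is trivial, the local action is a global action.

\subsection{Known decompositions}
We call a four-manifold \emph{standard} if it is a connected sum of copies of $S^1\times S^3$, $S^2\times S^2$, $\CP$ and $\CPb$. The empty sum is $S^4$. A \emph{spun lens space} is the result of surgery on $S^1\times L(n,1)$ along $S^1\times\{\mathrm{pt}\}$, with either framing and either orientation.

\begin{thm}[\cite{OR1,OR2,P1}]\label{disc}
Let $T^2$ act effectively on $X$, with a fixed point and with a disc as orbit space. Then $X$ is the connected sum of a standard manifold and spun lens spaces. If there are no exceptional orbits, then $X$ is standard and simply connected, and up to orientation it is determined by its labelled orbit space. Every simply connected standard manifold arises in this way.
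\end{thm}

We also use two gluing theorems. By Cerf \cite{Ce}, every diffeomorphism of $S^3$ extends over $D^4$. By Gluck \cite{Gl}, the diffeotopy group of $S^1\times S^2$ is generated by the reflections of the two factors and the twist given by the generator of $\pi_1(SO(3))=\Z/2$. Hence every diffeomorphism of $S^1\times S^2$ extends over $S^1\times D^3$. Moreover, every way of replacing a tubular neighborhood of a circle by $D^2\times S^2$ gives one of the two surgeries along that circle.

\section{Torus fibrations with toric boundary}
\subsection{The definition and examples}
\begin{defn}\label{fibration}
Let $B$ be a compact connected surface with corners. A map $\mu\colon X\to B$ is a \emph{torus fibration with toric boundary}, or simply a \emph{fibration}, if there are finitely many interior points of $B$, called \emph{nodes}, with the following properties.
\begin{enumerate}
\item Away from the nodes, $\mu$ is the orbit map of a local $T^2$-action.
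\item Over a neighborhood of a node, $\mu$ is a genus one Lefschetz fibration with one critical point, of either sign, and with non-separating vanishing cycle.
\end{enumerate}
\end{defn}

Let $B'$ be obtained from $B$ by removing a small open disc around each node. We call the new boundary circles \emph{nodal circles}, and we label each by its vanishing cycle $\pm v\in\Lambda$. The monodromy along it is $\tau_v^{\pm1}$, where
\[
\tau_v(x)=x+\det(v,x)\,v .
\]
The symbol $\partial B$ never includes the nodal circles. The \emph{complexity} of $\mu$ is $b_1(B')$.

\begin{ex}
A four-dimensional twisted toric manifold in the sense of \cite[Definition 4.1]{Y1} is a fibration over an oriented surface, without nodes or exceptional points. Indeed, the transition maps of its locally toric charts are equivariant up to elements of $SL_2(\Z)$. The labels span its characteristic bundle. Conversely, by \cite[Theorem 5.8]{Y1}, every oriented surface with an $SL_2(\Z)$-local system and labels as in Section 2.1 comes from a twisted toric manifold.
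\end{ex}

\begin{ex}
Every local $T^2$-action gives a fibration without nodes. The fiber sum of a fibration with a possibly achiral genus one Lefschetz fibration, whose vanishing cycles are non-separating, is again a fibration.
\end{ex}

\subsection{Surgery along a circle orbit}
Let $c$ be a circle orbit with label $u$, and complete $u$ to a basis $u,w$. Then $c$ has an invariant neighborhood $S^1\times D^3$, with $D^3\subset\C\times\R$, on which $u$ rotates only $\C$ and $w$ rotates only $S^1$. Replace this neighborhood equivariantly by $D^2\times S^2$. We obtain a fibration over the same surface, in which a piece of the facet $u$ has become three consecutive facets $u,w,u$. It has two new corners.

Replacing $w$ by $w+u$ changes the framing of $c$ by the generator of $\pi_1(SO(3))$. So both surgeries along $c$ are obtained in this way.

\begin{lem}\label{replace}
Suppose that a facet with label $w$ joins two distinct corners, and that the neighboring labels at both ends are $\pm u$. Then $w$ can be replaced by $w\pm2u$ without changing the diffeomorphism type of $X$.
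\end{lem}
\begin{proof}
A sphere lies over the closure of the facet. On its normal bundle, $w$ acts with weight one, and $u$ acts with weight zero at both poles. So the sphere has an invariant neighborhood $D^2\times S^2$ as above. Thus $X$ comes from another fibration by the surgery determined by $w$. The vector $w\pm2u$ determines the same framing.
\end{proof}

\subsection{Cutting along an arc}
By an \emph{arc} we mean a properly embedded arc in $B'$ which is transverse to the boundary and avoids the corners and the exceptional points. It is \emph{essential} if it does not cut off a disc from $B'$.

\begin{defn}
Let $u,u'$ be the labels at the ends of an arc $\alpha$, compared by parallel transport along $\alpha$. Put $d(\alpha)=\lvert\det(u,u')\rvert$. We call $\alpha$ \emph{short} if $d(\alpha)\le1$.
\end{defn}

Let both ends of $\alpha$ lie on $\partial B$. Then $\mu^{-1}(\alpha)$ is the union of two solid tori with meridians $u$ and $u'$. It is $S^3$ if $d(\alpha)=1$ and $S^1\times S^2$ if $d(\alpha)=0$, in both cases with a linear action.

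For such a short arc, cut $X$ along $\mu^{-1}(\alpha)$ and fill in both boundary components equivariantly by $D^4$ or by $S^1\times D^3$. Call the result $X_\alpha$. Its components are fibrations over the components of $B$ cut along $\alpha$. Each copy of $\alpha$ becomes a corner if $d(\alpha)=1$, and a point of a facet if $d(\alpha)=0$.

In the second case, $X$ is recovered from $X_\alpha$ by removing tubular neighborhoods of two circle orbits and gluing the boundaries. We call this a \emph{circle sum}.

\begin{lem}\label{cut}
Let $\alpha$ be a short arc with both ends on $\partial B$. If $d(\alpha)=0$, assume that $B$ has a corner. Then
\[
X\cong
\begin{cases}
X_1\cs X_2&\text{if $\alpha$ separates,}\\
X_1\cs(S^1\times S^3)&\text{otherwise.}
\end{cases}
\]
Here the $X_i$ are fibrations over the components of $B$ cut along $\alpha$, and each has a corner. They are the components of $X_\alpha$, after one surgery along a circle orbit in the case $d(\alpha)=0$.
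\end{lem}
\begin{proof}
The case $d(\alpha)=1$ is immediate. Let $d(\alpha)=0$, and let $c_1,c_2\subset X_\alpha$ be the two circle orbits. Number them so that the component containing $c_1$ has a corner.

The loop $c_1$ is homotopic into a regular fiber, and this fiber can be moved to the fixed point. So $c_1$ is null-homotopic. In dimension four it therefore bounds an embedded disc, which we may take disjoint from $c_2$. The exterior of an unknotted circle in $S^4$ is $D^2\times S^2$. Hence removing a neighborhood of $c_1$ is the same as taking a connected sum with $D^2\times S^2$.

The circle sum glues this copy of $D^2\times S^2$ into the exterior of $c_2$. By Gluck's theorem this is a surgery along $c_2$, and by Section 3.2 it yields a fibration with two new corners. The neck of the connected sum remains. It joins two components if $\alpha$ separates, and joins one component to itself otherwise.
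\end{proof}

\subsection{Removing a node}
The next lemma is the smooth form of the nodal trade and the almost toric blow-up \cite{Sy,LS}.

\begin{lem}\label{node}
Suppose that a short arc joins $\partial B$ to a nodal circle. Then $X$ is diffeomorphic to $X_1$, $X_1\cs\CP$ or $X_1\cs\CPb$. Here $X_1$ is a fibration over a surface homeomorphic to $B$, with one node fewer and at least as many corners.
\end{lem}
\begin{proof}
Let $u$ and $v$ be the labels at the ends of the arc. Let $D\subset B$ be a thin half-disc containing the arc and the node, and let $\alpha$ be its frontier. Then
\[
d(\alpha)=\lvert\det(u,\tau_v^{\pm1}u)\rvert=\det(u,v)^2\le1 .
\]
Let $X_1$ be the component of $X_\alpha$ which does not contain this node.

The manifold $\mu^{-1}(D)$ is $S^1\times D^3$ with one two-handle attached. The attaching circle is the curve $v$ on a Heegaard torus of $S^1\times S^2$ with meridian $u$, and its framing is $\pm1$ relative to the torus \cite[Chapter 8]{GS}.

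If $\det(u,v)=\pm1$, the handle cancels the one-handle, so $\mu^{-1}(D)\cong D^4$. Then $X\cong X_1$ by Cerf's theorem. If $v=\pm u$, the attaching circle is a $\pm1$-framed unknot in a ball. Then $\mu^{-1}(D)$ is the connected sum of $S^1\times D^3$ with $\CP$ or $\CPb$, and the claim follows from Gluck's theorem.
\end{proof}

\subsection{Boundary components with central monodromy}
Along a boundary component with monodromy $\pm I$, the vectors of $\Lambda$ are globally defined up to sign.

\begin{lem}\label{bigon}
Let $C$ be a component of $\partial B$ which has a corner and monodromy $\pm I$.
\begin{enumerate}
\item We have $X\cong X_1\cs X'$, where $X_1$ is standard and $X'$ is a fibration with the following properties. It has the same $B'$ and $\Lambda$, and the same data away from $C$. On $C$ it has exactly two facets, with labels $a$ and $w$.
\item Let $v$ be any primitive vector along $C$. Without changing the diffeomorphism type of $X'$ or the residues of $a$ and $w$ modulo $2$, we can arrange that $v$ is one of $\pm a$, $\pm w$, $\pm a\pm w$.
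\end{enumerate}
\end{lem}
\begin{proof}
(1) Choose a facet of $C$, with label $a$. Take an arc which starts and ends on this facet, runs parallel to $C$, and cuts off a thin disc containing all corners of $C$. It has $d=0$. Apply Lemma \ref{cut}, with $X_1$ the component over the disc. This component is standard by Theorem \ref{disc}. In the other component, $C$ has become a single circular facet with label $a$, and the surgery inserts a facet $w$.

(2) Lemma \ref{replace} applies to both facets. So we may perform the moves $w\mapsto w\pm2a$ and $a\mapsto a\pm2w$ repeatedly. Write $v=xa+yw$. The moves replace $(x,y)$ by $(x\mp2y,y)$ and $(x,y\mp2x)$. If $x$ and $y$ are non-zero and $|x|\ne|y|$, one of them decreases $|x|+|y|$. Since $x$ and $y$ are coprime, the process ends with $|x|,|y|\le1$.
\end{proof}

None of the operations in this section creates an exceptional point.

\section{Existence of short arcs}
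In this section $\partial B\neq\emptyset$, but $B$ need not have a corner. Only $B'$, $\Lambda$ and the labels are used. Arcs can be moved off the exceptional points by a small isotopy, so we ignore these points.

\subsection{The Farey tree}
Consider primitive vectors of $\Z^2$ up to sign. Let $\CT$ be the following graph. Its vertices are the triples $\{a,b,c\}$ in which any two vectors form a basis. Its edges are the pairs $\{a,b\}$ which form a basis, and such an edge joins $\{a,b,a+b\}$ to $\{a,b,a-b\}$. This is the trivalent tree dual to the Farey tessellation. The group $PGL_2(\Z)$ acts on it, with the following properties.
\begin{itemize}
\item The vertices and edges containing a given $u$ form a line $\ell_u$, which $\tau_u$ translates by one edge.
\item The stabilizer of a vertex is the symmetric group $S_3$ of its three vectors. The transpositions have determinant $-1$.
\end{itemize}

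\begin{lem}\label{pattern}
There is a compact, properly embedded one-manifold $\Gamma\subset B'$, disjoint from the corners, with the following properties.
\begin{enumerate}
\item Each nodal circle contains exactly one point of $\Gamma$.
\item Every arc which is a component of $\Gamma$, or is disjoint from $\Gamma$, is short.
\item A two-sided closed component of $\Gamma$ has monodromy $\pm I$. So does the boundary of a M\"obius neighborhood of a one-sided component.
\item The monodromy group of each component of $B'\setminus\Gamma$ fixes a vertex of $\CT$.
\end{enumerate}
\end{lem}
\begin{proof}
Triangulate $B'$ so that the corners are vertices. Trivialize $\Lambda$ over the universal cover $\widetilde B'$. Then $\pi_1(B')$ acts on $\CT$ through the monodromy, and every lifted facet or nodal circle has a label in $\Z^2$.

We construct an equivariant continuous map $f\colon\widetilde B'\to\CT$ such that
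\begin{equation}\label{boundary}
\text{a lifted facet or nodal circle with label $u$ is mapped into $\ell_u$.}
\end{equation}
Since $\pi_1(B')$ acts freely on the simplices, the choices can be made one orbit at a time.

First send vertices to vertices. A corner with labels $u,u'$ goes to an end of the edge $\{u,u'\}$, which lies in $\ell_u\cap\ell_{u'}$. Any other boundary vertex goes to a vertex of the line of its label. On a lifted nodal circle, we send all vertices of one period to the same vertex. Interior vertices go anywhere.

Next map each one-simplex linearly onto the geodesic between the images of its ends. Then \eqref{boundary} holds, because lines in a tree are convex. Finally, collapse each triangle onto the tripod spanned by the images of its vertices. Do this so that the preimage of each edge midpoint in the tripod is a segment joining two sides of the triangle.

Let $M$ be the set of midpoints of the edges of $\CT$. Then $f^{-1}(M)$ is an invariant, properly embedded one-manifold. Near a component mapped to the midpoint of an edge $e$, the two sides are mapped to the two halves of $e$. Let $\Gamma$ be the image of $f^{-1}(M)$ in $B'$, smoothed by a small isotopy.

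Property (1) holds because $\tau_v$ translates $\ell_v$ by one edge.

For (2), lift the arc and let $u,u'$ be the labels at its ends. If the arc lies in $\Gamma$, its lift is mapped to the midpoint of one edge $e$. By \eqref{boundary}, both $u$ and $u'$ belong to the pair $e$. If the arc avoids $\Gamma$, its lift is mapped into one component of $\CT\setminus M$. This component contains a single vertex $t$. Both $\ell_u$ and $\ell_{u'}$ meet it, so $u$ and $u'$ belong to the triple $t$. In either case $\lvert\det(u,u')\rvert\le1$.

In the same way, the stabilizer of a component of $\widetilde B'\setminus f^{-1}(M)$ fixes the corresponding vertex $t$. This proves (4).

For (3), let $g$ be the deck transformation given by going once around the component if it is two-sided, and twice if it is one-sided. Then $g$ preserves a lift of the component and each of its sides. So $g$ fixes an edge of $\CT$ pointwise. It therefore acts as the identity or as a transposition in a vertex stabilizer. Its monodromy has determinant $1$, so it is the identity of $PGL_2(\Z)$.
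\end{proof}

\subsection{From closed curves to arcs}
Call a simple closed curve $\gamma$ in the interior of $B'$ \emph{central} if it is two-sided, is not contractible in $B'$, and has monodromy $\pm I$.

\begin{lem}\label{central}
Let $\gamma$ be central. Suppose that some component $Q$ of $B'$ cut along $\gamma$ meets $\partial B$ and is not an annulus. Then there is an essential arc $\alpha$ with both ends on $\partial B$ and $d(\alpha)=0$.
\end{lem}
\begin{proof}
Join a copy of $\gamma$ to a facet by an embedded path $\delta$ in $Q$. The frontier in $Q$ of a regular neighborhood of $\gamma\cup\delta$ is an arc $\alpha$ with both ends on that facet. Closing it up along the facet gives a loop homotopic to $\gamma$. Hence $d(\alpha)=0$.

If $\gamma$ does not separate $B'$, neither does $\alpha$. If $\gamma$ separates, one side of $\alpha$ contains $\gamma$, so it is not a disc. The other side is $Q$ cut along $\delta$, which is not a disc because $Q$ is not an annulus.
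\end{proof}

\begin{prop}\label{arcs}
If $B'$ is not a disc, then at least one of the following holds.
\begin{enumerate}
\item[(a)] There is an essential short arc with both ends on $\partial B$.
\item[(b)] There is a short arc from $\partial B$ to a nodal circle.
\item[(c)] Every component of $\partial B$ has monodromy $\pm I$. Moreover, either there is a node, or $B$ is an annulus or a M\"obius band.
\end{enumerate}
\end{prop}
\begin{proof}
Assume that (a) and (b) fail, and take $\Gamma$ as in Lemma \ref{pattern}.

\emph{Step 1. Some closed component of $\Gamma$ is not contractible in $B'$.}

Suppose otherwise. An arc of $\Gamma$ with an end on $\partial B$ is short. So it has both ends on $\partial B$ and cuts off a disc. Each closed component of $\Gamma$ also bounds a disc. Since $B'$ is not a disc, any two of these discs are nested or disjoint. By Lemma \ref{pattern}(1), the remaining arcs of $\Gamma$ join the nodal circles in disjoint pairs.

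Remove from $B'$ the maximal discs and these remaining arcs. The set $R$ which is left is connected and disjoint from $\Gamma$. It meets every boundary circle of $B'$ in a non-empty open set.

If there is a node, join $\partial B$ to its nodal circle by an arc in $R$. This gives (b). If there is no node, take any essential arc and isotope it off the discs into $R$. This gives (a). Both conclusions contradict the assumption.

\emph{Step 2. Every component of $\partial B$ has monodromy $\pm I$.}

By Step 1 and Lemma \ref{pattern}(3), there is a central curve $\gamma$. By Lemma \ref{central}, every component of $B'$ cut along $\gamma$ which meets $\partial B$ is an annulus. So every component of $\partial B$ is parallel to $\gamma$, which proves the claim. The same reasoning applies to every central curve.

\emph{Step 3. Condition \textup{(c)} holds.}

Suppose that there is no node and that $B$ is neither an annulus nor a M\"obius band. By Step 2, $\partial B$ is connected and every central curve is parallel to it. In particular $\Gamma$ has no one-sided component, since otherwise $B$ would be a M\"obius band.

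Among the non-contractible closed components of $\Gamma$, take the one farthest from $\partial B$. Beyond it, $\Gamma$ consists of contractible circles. So some component of $B\setminus\Gamma$ carries all of $\pi_1(B)$. By Lemma \ref{pattern}(4), the monodromy in $PGL_2(\Z)$ takes values in a copy of $S_3$.

If $B$ is orientable, it contains a one-holed torus, and the monodromy takes values in $\Z/3$. Every homomorphism $\Z^2\to\Z/3$ kills a primitive vector. So there is a non-separating central curve.

If $B$ is not orientable, it contains a M\"obius band. The monodromy of its core is a transposition, so its boundary is central. This curve is not parallel to $\partial B$, because $B$ is not a M\"obius band.

In both cases we have a central curve which is not parallel to $\partial B$. This is a contradiction.
\end{proof}

\section{The classification theorem}
\begin{thm}\label{main}
Let $\mu\colon X\to B$ be a torus fibration with toric boundary, and suppose that $B$ has a corner. Then $X$ is diffeomorphic to a connected sum of copies of $S^1\times S^3$, $S^2\times S^2$, $\CP$, $\CPb$ and spun lens spaces. If there are no exceptional points, then $X$ is standard.

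In particular, this applies to every four-manifold with a local $T^2$-action which has a fixed point.
\end{thm}
\begin{proof}
We use induction on the complexity. If it is zero, then $B$ is a disc without nodes. The action is global, and Theorem \ref{disc} applies. Otherwise we apply Proposition \ref{arcs}.

In case (a), use Lemma \ref{cut}. Since the arc is essential, each $X_i$ has smaller complexity, and each has a corner. In case (b), use Lemma \ref{node}, which lowers the complexity by one and keeps the corners. In both cases the induction hypothesis gives the result.

In case (c), choose a component $C$ of $\partial B$ with a corner, and write $X\cong X_1\cs X'$ as in Lemma \ref{bigon}. The manifold $X_1$ is standard, and $X'$ has the same complexity as $X$. It suffices to choose the labels $a,w$ on $C$ so that (a) or (b) holds for $X'$.

Suppose first that there is a node, or that $B$ is an annulus. Join $C$ by an arc to a nodal circle in the first case, and to the other boundary component in the second. Let $v$ be the label at the far end, transported to $C$. By Lemma \ref{bigon}(2) we may assume that $\lvert\det(v,a)\rvert\le1$ and $\lvert\det(v,w)\rvert\le1$. The arc is then short, so (b) or (a) holds.

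Suppose next that $B$ is a M\"obius band without nodes. Let $A$ be the monodromy of its core. Then $\det A=-1$ and $A^2=\pm I$. The identity $A^2=(\operatorname{tr}A)A+I$ shows that $A^2=I$. So in a suitable basis $e_1,e_2$ we have
\[
A=\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\quad\text{or}\quad
A=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
In either case $\lvert\det(e_i,Ae_i)\rvert\le1$ for $i=1,2$.

There are only three non-zero residues modulo $2$, so some $e_i$ is congruent to $a$ or to $w$. By Lemma \ref{bigon}(2) we may assume that this $e_i$ is a label. Take an arc across the band with both ends on the corresponding facet. It closes up to an odd power of the core, whose monodromy is $A$. So the arc is essential and short, and (a) holds.

The operations create no exceptional points. Hence, if there are none at the start, Theorem \ref{disc} contributes only standard summands.
\end{proof}

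\begin{thm}\label{classification}
\textup{(1)} Let $X$ be a four-dimensional twisted toric manifold whose base $B$ has $k\ge1$ corners. Put $r=b_1(B)$ and $b=k+2r-2$, and let $\sigma$ be the signature of $X$. Then
\[
X\cong
\begin{cases}
r(S^1\times S^3)\cs\frac b2(S^2\times S^2)&\text{if $X$ is spin,}\\[2pt]
r(S^1\times S^3)\cs\frac{b+\sigma}2\,\CP\cs\frac{b-\sigma}2\,\CPb&\text{otherwise.}
\end{cases}
\]

\textup{(2)} A four-manifold is diffeomorphic to a twisted toric manifold with a corner if and only if it is standard and has positive Euler characteristic.
\end{thm}
\begin{proof}
(1) The manifold $X$ is standard by Theorem \ref{main}. By \cite[Theorem 6.3 and Corollary 6.8]{Y1}, we have $\pi_1(X)\cong\pi_1(B)$ and $\chi(X)=k$. So there are $r$ summands $S^1\times S^3$, and $b_2(X)=b$.

If $X$ is spin, no projective plane occurs. Otherwise one does. We then remove the summands $S^2\times S^2$ by means of the diffeomorphism
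\[
(S^2\times S^2)\cs\CPb\cong\CP\cs2\,\CPb
\]
and its mirror image \cite{GS}.

(2) Necessity follows from (1). Conversely, let $N$ be standard and simply connected, and suppose that $b_2(N)+2-2r\ge1$. By Theorem \ref{disc}, $N$ is a $T^2$-manifold over a labelled polygon with $b_2(N)+2$ corners.

Truncate $2r$ of the corners, and glue the resulting segments in pairs to obtain an oriented surface. At each pair, glue the local system by an isomorphism which matches the labels. Such an isomorphism exists because the two labels at a corner form a basis. We can give it determinant $1$, because labels are defined only up to sign.

The resulting labelled surface has a corner, and it comes from a twisted toric manifold $X$. Each of the $r$ glued segments has $d=1$. Cutting along them recovers the labelled polygon. Hence, for a suitable orientation of the base, $X\cong N\cs r(S^1\times S^3)$.
\end{proof}

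\begin{cor}
Two twisted toric four-manifolds with non-zero Euler characteristic are orientation-preservingly diffeomorphic if and only if they have the same first Betti number and isomorphic intersection forms. \qed
\end{cor}

\section{Topology}
In this section $\mu\colon X\to B$ is a four-dimensional twisted toric manifold. We first express the two remaining invariants in Theorem \ref{classification} in terms of the labels.

\subsection{Spin structures}
\begin{prop}\label{spin}
Suppose that $\partial B\ne\emptyset$. Then $X$ is spin if and only if there is a monodromy-invariant homomorphism $\varepsilon\colon\Lambda\to\Z/2$ with $\varepsilon(u)=1$ for every label $u$.
\end{prop}
\begin{proof}
Let $X^\circ$ be the torus bundle over the interior of $B$. A spin structure $s$ on $X^\circ$ defines an invariant homomorphism $\varepsilon_s\colon\Lambda\to\Z/2$. Its value on $u$ is the obstruction to lifting the local circle action generated by $u$ to $s$.

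Every invariant homomorphism arises in this way. Indeed, $TX^\circ$ is the pull-back of the oriented bundle $TB\oplus(\Lambda\otimes\R)$. This bundle is spin, since $B$ is homotopy equivalent to a graph. The pulled-back spin structure has $\varepsilon_s=0$. Changing $s$ by a class in $H^1(X^\circ;\Z/2)$ adds to $\varepsilon_s$ the restriction of that class to the fiber. Again because $B$ is homotopy equivalent to a graph, every invariant class on the fiber is such a restriction.

The rotation action on a punctured disc lifts to exactly one of its two spin structures, namely the one which does not extend over the disc. So $s$ extends over the part of $X$ above a facet with label $u$ if and only if $\varepsilon_s(u)=1$. The fixed points have codimension four and give no further condition.
\end{proof}

\subsection{Signatures}
Over the closure of a facet $F$ lies an immersed sphere, or an embedded torus or Klein bottle. Let $e(F)$ be its normal Euler number. If $F$ ends at corners, the local computation in \cite[Proposition 6.19]{Y1} gives
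\begin{equation}\label{euler}
e(F)=-\det(u_1,u_2).
\end{equation}
Here $u_1,u,u_2$ are the labels of the preceding facet, of $F$ and of the following facet, in the order used there. Their signs are chosen so that $\det(u_1,u)=\det(u,u_2)=1$.

The method of \cite{Y1} for computing the signature uses a trinion decomposition and Meyer's cocycle. The following formula needs only the boundary.

\begin{prop}\label{signature}
We have $\sigma(X)=\frac13\sum_F e(F)$, where $F$ runs over all facets.
\end{prop}
\begin{proof}
Both sides are multiplicative under finite covers of $B$. So we may assume that $\Lambda/2\Lambda$ is trivial. Each of its three non-zero elements $v$ then defines a global involution $\iota_v=\exp(v/2)$ of $X$.

Cover $X$ by finitely many open sets on which the torus acts. On every intersection of these sets, $\iota_v$ is homotopic to the identity. By the Mayer--Vietoris sequence, the $(-1)$-eigenspace of $\iota_v$ on $H^*(X;\Q)$ vanishes. The $G$-signature theorem for involutions \cite[\S6]{AS} therefore says that $\sigma(X)$ is the total normal Euler number of the fixed surfaces of $\iota_v$.

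These surfaces lie over the facets whose label is congruent to $v$. Adding the three equations gives the formula.
\end{proof}

\begin{ex}
In \cite[Example 4.9]{Y1}, the base has genus one and a single corner, and the boundary monodromy is $\left(\begin{smallmatrix}3&1\\-1&0\end{smallmatrix}\right)$. The consecutive labels are $(3,-1)$, $(1,0)$, $(0,1)$. By \eqref{euler}, the only facet has $e(F)=-3$. So $\sigma=-1$, in agreement with \cite{Y1}. Since $k=1$ and $r=2$, this manifold is
\[
2(S^1\times S^3)\cs\CP\cs2\,\CPb .
\]
\end{ex}

\begin{ex}
Consider \cite[Example 4.8]{Y1} with genus $g$ and two corners. The labels are $(1,0)$ and $(0,1)$. The monodromies of the handles are upper triangular and unipotent, with off-diagonal entries $a_i$ and $b_i$. By Propositions \ref{spin} and \ref{signature}, the manifold is $2g(S^1\times S^3)\cs2g(S^2\times S^2)$ if all $a_i$ and $b_i$ are even. Otherwise it is $2g(S^1\times S^3)\cs2g\,\CP\cs2g\,\CPb$.
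\end{ex}

\subsection{Bases without corners}
Here we count $S^3$ and $S^1\times S^2$ among the lens spaces.

\begin{thm}\label{nocorner}
Suppose that $\partial B$ is non-empty and has no corners. Then either $X$ is standard, or $X$ is obtained by circle sums from a disjoint union of lens space bundles over $S^1$.
\end{thm}
\begin{proof}
If some arc has $d=1$, then $X$ is standard by Lemma \ref{cut} and Theorem \ref{main}. Suppose that no arc has $d=1$.

Cut repeatedly along essential arcs with $d=0$, passing from $X$ to $X_\alpha$ each time. This creates no corners. It also creates no arcs with $d=1$, because an arc in the new base can be isotoped into the old one. The process terminates, since each cut replaces a component by components of smaller complexity.

By Proposition \ref{arcs}, each final base is a disc, an annulus or a M\"obius band. Over a disc lies a union of two copies of $S^1\times D^3$, which is $S^1\times S^3$. The other two bases are interval bundles over $S^1$, so over them lie lens space bundles.
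\end{proof}

The second alternative does not identify the diffeomorphism type. The following case is not decided by our method.

\begin{ques}
Let $B$ be a pair of pants with trivial monodromy and no corners. Suppose that the three determinants of pairs of labels are pairwise coprime and have absolute value at least $2$. Then $\pi_1(X)$ is free of rank two. Is $X$ standard?
\end{ques}

\subsection{A remark on symplectic forms}
Question 4.15 of \cite{Y1} concerns symplectic forms compatible with a twisted toric structure. In dimension four, the manifolds carrying such a form are covered by \cite{LS}. The decomposition theorems allow us to drop compatibility altogether.

\begin{cor}\label{symplectic}
A twisted toric four-manifold $X$ admits a symplectic form, inducing either orientation, if and only if one of the following holds.
\begin{enumerate}
\item The base is closed.
\item $X$ is diffeomorphic to an $S^2$-bundle over $T^2$.
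\item $X$ is diffeomorphic, up to orientation, to a rational surface.
\end{enumerate}
If the base has a corner and $X$ is symplectic, then the base is a disc and the torus action is global.
\end{cor}
\begin{proof}
If $B$ is closed, $X$ is an oriented torus bundle with a section. It is symplectic by Thurston's construction \cite{Th}. The manifolds in (2) and (3) are K\"ahler.

Now let $\partial B\ne\emptyset$. We claim that $X$ has a metric of positive scalar curvature. Every diffeomorphism of a spherical lens space is isotopic to an isometry \cite{Bo,Ce}. By Gluck's theorem, every diffeomorphism of $S^1\times S^2$ is isotopic to one which permutes the round spheres isometrically. So all lens space bundles over $S^1$ have such a metric. Connected sums and circle sums are composed of surgeries of codimension at least three, and these preserve positive scalar curvature \cite{GL}. The claim follows from Theorems \ref{main} and \ref{nocorner}.

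A symplectic four-manifold with a metric of positive scalar curvature is rational or is a blown-up ruled surface \cite{Liu,OO}. So if $X$ is symplectic, $\pi_1(X)$ is the group of a closed oriented surface, say of genus $h$.

If $B$ has a corner, then $\pi_1(X)\cong\pi_1(B)$ is free. Hence $h=0$, $X$ is rational, and $B$ is a disc.

If $B$ has no corner, then $\chi(X)=0$, so $h\ge1$. The group $\pi_1(X)$ maps onto the free group $\pi_1(B)$ with abelian kernel \cite[Lemma 6.1]{Y1}. This excludes $h\ge2$. So $h=1$, and $\chi(X)=0$ shows that there are no blow-ups.
\end{proof}

\end{document}
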